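# Long-time error bounds and fast resonance-free split-step Christov methods for rogue waves

Claude

*Autonomous unpublished manuscript*

## Abstract

The split-step Christov method of Cole and Johnson computes rational solutions of the nonlinear Schrödinger equation on the whole line. Its accuracy was established by simulation, and a rigorous stability bound was left open. We prove a sharp stability bound and a fully discrete error estimate for splittings of any order $p$ and rogue waves of any order. No relation between the time-step $\tau$ and the number of modes $N$ is required. Up to polynomial factors, the error for the Peregrine soliton is at most $e^{2t}(\tau^p+e^{-\sqrt{2N}})$, until this bound reaches one. We also construct a method of any order that costs $O(N\log N)$ per step, has no spurious unstable modes on the background, and has error at most $e^{2t}(\tau^p+e^{-cN})$ in the same sense.

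**Highlights**

- Truncation errors are proved to grow no faster than the modulational instability, even for splittings with negative coefficients.
- The worst growth rate of perturbations is determined. For the Yoshida splitting it tends to $3.40\ldots$ as $\tau\to0$, whereas the physical rate is $2$.
- Rational linear substeps remove the step-size resonances, and a dilating basis keeps the spatial convergence rate uniform in time.

**Keywords:** Christov functions, split-step integrators, error estimates, rogue waves

## 1. Introduction

Rogue waves approach their background at an algebraic rate. A Fourier method on a finite window therefore commits a boundary error that refining the grid cannot remove. Mapped Chebyshev functions [4] and multidomain methods [5] avoid this error by working on the whole line. So do the Christov (Ch), or Malmquist–Takenaka, functions [3, 6]. They have a fast transform and banded differentiation matrices, and they approximate rational functions geometrically [7].

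Cole and Johnson [1] combined the Ch functions with three fourth-order splittings to solve the nonlinear Schrödinger (NLS) equation

$$
iu_t+u_{xx}+2(|u|^2-1)u=0,\qquad u\to1\quad(|x|\to\infty). \tag{1}
$$

For the Peregrine soliton they observed fourth-order convergence and an error growing like $e^{2t}$, which they attributed to the instability of that solution (see [22]). They left a rigorous stability bound as an open problem. Their later integrating-factor method [2] handles more equations, but they report that the best splittings remain more accurate for (1).

To our knowledge, existing theory does not cover these observations. Shindin, Parumasur and Aluko [8] analyze Ch collocation for the Benjamin equation. Shen and Wang [9] combine Ch functions with splitting and exponential integrators for decaying solutions. Splitting methods for NLS equations are analyzed on fixed time intervals in [10, 11], and Chauleur and Kemlin [12] treat Lie and Strang splitting with a nonzero background. Temporal error growth in the periodic problem is studied in [13].

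In this work we prove an error bound that holds for both the method of [1] and a new, asymptotically cheaper one. The table gives the results for the Peregrine soliton, with polynomial factors in $t$ and $N$ omitted from the bounds.

| | Method of [1] | New method |
|---|---|---|
| Work per step | $O(N^2)$ (dense exponentials) | $O(N\log N)$ |
| Error bound proved here | $e^{2t}(\tau^p+e^{-\sqrt{2N}})$ | $e^{2t}(\tau^p+e^{-cN})$ |
| Spurious unstable modes | can appear from $\tau N^2\approx\pi/4$ | none for any $N$ |
| Worst growth of perturbations | $e^{2\Gamma t}$, $1.13<\Gamma<1.71$ | $e^{2t}$ |

Several ingredients have precedents. Step-size resonances on a plane wave were found by Weideman and Herbst [14]. Amiranashvili and Čiegis [15] analyzed them for general splittings, and our expansion of the amplification matrix is of the same kind. Bounded functions of the Laplacian are used against resonances in [16, 17], and time-dependent scaling of a basis appears in [18, 19]. Comparison with a time-discrete solution is a standard way to avoid step-size restrictions [20].

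Sections 2 and 3 give the approximation estimates. Section 4 defines the methods and states the error bound. Section 5 solves the stability problem, Section 6 proves the error bound, and Section 7 concludes. Three appendices contain supporting calculations.

## 2. The dilated Christov functions

Throughout, $T$ is the final time, $0<\tau\le1$, $N$ is even, and $\|\cdot\|$ is the $L^2(\mathbb R)$ norm. We write $a\lesssim b$ if $a\le C(1+T)^\kappa b$. The constants $C,c,\kappa$ may depend on the exact solution, the integrator and the indices of the norms. They never depend on $N$, $\tau$, $T$ or the scale $\ell$.

For $1\le\ell\le1+T$, define

$$
\phi_n(x)=\sqrt{\frac{2\ell}{\pi}}\,\frac{i^n\zeta^n}{\ell-2ix},\qquad \zeta=\frac{\ell+2ix}{\ell-2ix},\qquad n\in\mathbb Z .
$$

The basis of [1] has $\ell=1$. We use the following properties.

- *Orthogonality and symmetry.* The $\phi_n$ form an orthonormal basis of $L^2(\mathbb R)$ [6]. Denote the coefficients of $f$ by $\check f_n$. The space $V_N=\operatorname{span}\{\phi_n:-N/2\le n<N/2\}$ is closed under conjugation, because $\bar\phi_n$ is a multiple of $\phi_{-n-1}$.

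- *Derivative recurrence.* We have
$$
\ell\phi_n'=-n\phi_{n-1}+i(2n+1)\phi_n+(n+1)\phi_{n+1}. \tag{2}
$$
On $V_N$ the absolute row and column sums in (2) are at most $2N$. Hence
$$
\|f'\|\le2N\|f\|,\qquad \|f\|_\infty\le\|f\|_{H^1}\le3N\|f\|\qquad(f\in V_N). \tag{3}
$$

- *Interpolation.* Let $\mathcal S$ be the algebra of functions that are smooth on the circle $|\zeta|=1$ and vanish at $x=\infty$. Equivalently, $g=(\ell-2ix)f$ is smooth on the circle, or $\check f_n$ decays faster than every power of $n$. This class does not depend on $\ell$. Define $I_Nf\in V_N$ by interpolating $g$ at the $N$th roots of unity, using its limit at $x=\infty$. By the discrete Parseval identity, $\|I_Nf\|^2$ is a multiple of the sum of the nodal values of $|g|^2$. Therefore
$$
|f_1|\le|f_2|\ \text{ on }\mathbb R\quad\Longrightarrow\quad\|I_Nf_1\|\le\|I_Nf_2\|. \tag{4}
$$

- *Weighted norms.* For $f\in\mathcal S$ let $L(f)=\lim_{|x|\to\infty}xf(x)$ and $Xf=xf-L(f)\in\mathcal S$. Then $X\partial=\partial X-1$, where $\partial=\partial_x$. Put
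$$
\|f\|_r=\sum_{j+l\le r}\|\partial^jX^lf\|,\qquad E_m(f)=\sum_{|n|\ge N/2-m}(1+|n|)^m|\check f_n| .
$$
The skew-symmetric operator $\ell^{-1}X\partial X+\ell\partial/4$ multiplies $\phi_n$ by $i(n+\frac12)$. Applying its powers and the Cauchy–Schwarz inequality gives
$$
\sum_n(1+|n|)^m|\check f_n|\lesssim\|f\|_{3m+3},\qquad E_m(f)\lesssim N^{-K}\|f\|_{3(m+K+1)} . \tag{5}
$$

**Decay of the Ch coefficients of a rogue wave**

By a *rogue wave* we mean a solution $u=1+v$ of (1) with $v=G/H$, where $G,H$ are polynomials in $(x,t)$, $H$ is real, and

$$
\deg G<\deg H=2d,\qquad H\ge c(1+x^2+t^2)^d .
$$

In particular,

$$
\|v(t)\|_\infty\le C/(1+t)\qquad(t\ge0). \tag{6}
$$

The class is invariant under translation in time, so we start at $t=0$. It contains the Peregrine soliton

$$
v=-\frac{4+16i(t+t_0)}{4x^2+\sigma^2},\qquad \sigma(t)=\sqrt{1+16(t+t_0)^2}. \tag{7}
$$

It also contains the rogue waves of all orders of Ohta and Yang [21]. Their denominators are positive and share with the numerators a leading form proportional to $(x^2+4t^2)^d$.

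Let $\mathcal R$ be the set of quotients $G_1/H^m$ with $G_1$ a polynomial in $(x,t)$ and $\deg_xG_1<2dm$. Let $\zeta_1,\dots,\zeta_d$ be the values of $\zeta$ at the roots of $H(\cdot,t)$ in the upper half-plane. The next lemma is a version of the geometric decay in [7] with the dependence on time recorded. It is proved in Appendix B.

**Lemma 1.** *Let $0\le t\le T$, $1\le\ell\le1+t$ and $\rho_\ell(t)=\max\{\frac12,|\zeta_1|,\dots,|\zeta_d|\}$. Then $1-\rho_\ell(t)\ge c\ell/(1+t)$. For every $f\in\mathcal R$ and all $r,m$, there is an exponent $\nu'$ such that*

$$
\|f(t)\|_r\lesssim1,\qquad E_m(f(t))\lesssim N^{\nu'}\rho_\ell(t)^{N/2}.
$$

## 3. Spectral differentiation and propagation

Let $A=-\partial^2$ and let $A_N$ be its Galerkin restriction to $V_N$. Its matrix is $-\ell^{-2}\mathbb D_2$, where $\mathbb D_2$ is the pentadiagonal matrix of [1]. It is self-adjoint and commutes with conjugation. By (3), its spectrum lies in $[0,4N^2]$.

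Up to a unimodular factor, $I_N\phi_n$ equals some $\phi_{n'}$ with $|n'|\le|n|$. Also $A_N^lI_N\phi_n=I_NA^l\phi_n$ when $|n|<N/2-2l$. Summing over $n$ and using (2), we obtain

$$
\|f-I_Nf\|_{H^1}\le CE_1(f),\qquad \|(A_N^lI_N-I_NA^l)f\|\le CE_{2l}(f). \tag{8}
$$

In the same way, $\|A_N^lI_Nf\|\le C\sum_n(1+|n|)^{2l}|\check f_n|$.

Call $R(z)$ *admissible* if $R(0)=1$ and $R$ is the product of $e^{-i\beta z}$, with $\beta$ real, and a rational function of modulus one on $\mathbb R$. Up to a constant, the rational part is a product of factors $(z-\bar z_*)/(z-z_*)$ with $z_*\notin\mathbb R$. Thus $R=e^{-i\vartheta}$, where $\vartheta$ is real and smooth, vanishes at $0$ and has bounded derivatives. By Appendix A, $R(\tau A)$ maps $\mathcal S$ to itself.

**Lemma 2.** *Let $R$ be admissible and $\mathcal Df=R(\tau A_N)I_Nf-I_NR(\tau A)f$. For all $K,m$ there is an $r$ such that*

$$
\text{(a)}\ \ \|\mathcal Df\|\lesssim\tau N^{-K}\|f\|_r,\qquad 
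\text{(b)}\ \ \|\mathcal Df\|\lesssim\tau E_{2m}(f)+\tau^{m+1}\|f\|_r .
$$

*Proof.* Put $B=I_NA-A_NI_N$. By (5) and (8), $\|Bf\|\lesssim N^{-K}\|f\|_r$. The identities

$$
e^{-itA_N}I_N-I_Ne^{-itA}=i\int_0^te^{-i(t-t')A_N}Be^{-it'A}\,dt',
$$

$$
(\tau A_N-z_*)^{-1}I_N-I_N(\tau A-z_*)^{-1}=\tau(\tau A_N-z_*)^{-1}B(\tau A-z_*)^{-1}
$$

give (a) for each factor of $R$. Here the functions of $\tau A$ are bounded in $\|\cdot\|_r$ by Lemma A(iii), and the functions of $\tau A_N$ are bounded in $L^2$. Telescoping over the factors proves (a).

For (b), expand $R$ to degree $m$, with remainder $O(z^{m+1})$ on $[0,\infty)$. The constant terms cancel, and (8) bounds the terms of degrees $1,\dots,m$. The remainders are bounded by the estimate after (8), together with (5) and (A.1). ∎

## 4. Numerical approximation of the NLS equation

### 4.1. Split-step Christov methods

In terms of $v=u-1$, the nonlinear part of (1) has the flow

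$$
\Phi_t(v)=(1+v)\exp\!\big(2it(|1+v|^2-1)\big)-1 .
$$

Let $\alpha_1,\dots,\alpha_{s+1}$ and $\beta_1,\dots,\beta_s$ be real coefficients satisfying the classical conditions for a splitting of order $p\ge1$ [25]. Examples with $p=4$ are the three splittings used in [1]: Yoshida (YSH) [23], partitioned Runge–Kutta (PRK) and Runge–Kutta–Nyström (RKN) [24]. One time-step is

$$
\Psi_N=I_N\Phi_{\alpha_{s+1}\tau}\circ R_s(\tau A_N)\circ\cdots\circ R_1(\tau A_N)\circ I_N\Phi_{\alpha_1\tau}, \tag{9}
$$

where $R_j=e^{-i\vartheta_j}$ is admissible and $\vartheta_j(z)=\beta_jz+O(z^{p+1})$. We call $\Theta=\sum_j\vartheta_j$ the total phase. *Exponential substeps* have $\vartheta_j(z)=\beta_jz$.

At time $t_n=n\tau$ we use either the *fixed basis* $\ell_n=1$ or the *dilating basis*

$$
\ell_n=2^{\lfloor\log_2(1+t_n)\rfloor}.
$$

Let $\Pi_n$ be the orthogonal projection onto $V_N$ at scale $\ell_{n+1}$. The scheme is

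$$
v^0=I_Nv(0)+\xi^0,\qquad v^{n+1}=\Pi_n\Psi_N(v^n)+\xi^{n+1}, \tag{10}
$$

where $\xi^n\in V_N$ (at scale $\ell_n$) is an arbitrary perturbation, such as round-off. The method of [1] has exponential substeps and the fixed basis. With the dilating basis, $\Pi_n$ is needed at most $\log_2(1+T)$ times, and each application costs $O(N^2)$ (Appendix C).

### 4.2. Resonance-free rational substeps

Section 5 shows that spurious instabilities arise where $\Theta$ returns to a multiple of $\pi$. We therefore seek substeps for which

$$
c\min(z,1)\le\Theta(z)\le\pi-c . \tag{11}
$$

Choose $q$ with $2q\ge p$. The diagonal Padé approximant of $e^{-iy}$ is

$$
e^{-i\omega(y)}=\frac{Q(-y)}{Q(y)},\qquad Q(y)=\sum_{l=0}^q\frac{(2q-l)!\,q!}{(2q)!\,l!\,(q-l)!}(iy)^l ,
$$

where $\omega$ is real and $\omega(y)=y+O(y^{2q+1})$. Since $\sum\beta_j=1$, there is a $y_*>0$ such that $0<\sum_j\omega(\beta_jy)<\pi$ for $0<y\le y_*$. The *rational substeps* are

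$$
R_j(z)=\frac{Q(-\beta_j\psi(z))}{Q(\beta_j\psi(z))},\qquad 
\psi(z)=y_*\left(1-\frac1{\sum_{l=0}^{2q}(z/y_*)^l}\right). \tag{12}
$$

On $[0,\infty)$ the function $\psi$ increases from $0$ to $y_*$, and $\psi(z)=z+O(z^{2q+1})$. Thus the order is retained, and (11) holds for every $z\ge0$.

Each $R_j$ is unimodular on $\mathbb R$ and has degree at most $2q^2$. Applying $R_j(\tau A_N)$ therefore takes at most $2q^2$ pentadiagonal solves. With the fast Fourier transform for $I_N$, the step (9) costs $O(N\log N)$ operations and $O(N)$ storage.

For $p=4$ take $q=2$. Then $\omega'(y)=(1+y^2/12)/(1+y^2/12+y^4/144)$, so $|\omega(y)-y|\le|y|^5/720$. Hence $y_*=2$ works whenever $\sum|\beta_j|^5<25$, which includes YSH, PRK and RKN.

### 4.3. A convergence theorem

For exponential substeps, define

$$
\mu_m=\sum_{j=1}^{s+1}\alpha_je^{2\pi im(\beta_1+\dots+\beta_{j-1})},\qquad \Gamma=\sup_{m=0,1,2,\dots}|\mu_m| . \tag{13}
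$$

Then $1\le\Gamma\le\sum|\alpha_j|$. For rational substeps, set $\Gamma=1$.

For the fixed basis, set $\rho(t)=\rho_1(t)$. For the dilating basis, let $\rho(t)\equiv\rho_*$ be the supremum of $\rho_\ell(t)$ over all $t\ge0$ and $\max\{1,(1+t)/4\}\le\ell\le1+t$. Lemma 1 gives $\rho_*<1$.

**Theorem 1.** *Fix a rogue wave and a real splitting of order $p$, with either kind of substep and either basis. There are constants $C,\kappa,\nu$ with the following property. For any $N$, $\tau$ and $T=t_n$, put $\delta=\sum_{m\le n}\|\xi^m\|$ and*

$$
\varepsilon=e^{2T}\tau^p+N^\nu\max_{0\le t\le T}e^{2(T-t)}\rho(t)^{N/2}+Ne^{2\Gamma T}\delta .
$$

*If $C(1+T)^\kappa\varepsilon\le1$, then the solution of (10) satisfies*

$$
\|v^n-v(T)\|_\infty\le\|v^n-v(T)\|_{H^1}\le C(1+T)^\kappa\varepsilon .
$$

When $\delta=0$, this gives order $p$ in time and geometric convergence in space on every fixed interval. Both truncation terms grow at the rate $2$, and $\Gamma$ affects only the perturbations.

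**Corollary.** *Let $\delta=0$. Each of the following is a bound for the $H^1$ error whenever it is at most one:*

$$
C(1+T)^\kappa e^{2T}\big(\tau^p+N^\nu e^{-\sqrt{2N}}\big)\qquad\text{(Peregrine soliton, fixed basis)},
$$

$$
C(1+T)^\kappa e^{2T}\big(\tau^p+e^{-cN}\big)\qquad\text{(any rogue wave, dilating basis)}.
$$

*Proof.* For (7) and $\ell=1$ we have $|\zeta_1|=(\sigma-1)/(\sigma+1)\le e^{-2/\sigma}$ and $\sigma\le4t+C$. Moreover,

$$
2t+N/\sigma\ge\sigma/2+N/\sigma-C\ge\sqrt{2N}-C,
$$

and $2^{-N/2}\le Ce^{-\sqrt{2N}}$. This gives the first bound. The second follows from $\rho_*<1$. ∎

With dilation, $N=O(1+T+\log(1/\eta))$ modes and a small enough step give accuracy $\eta$ at time $T$. The same holds for the relative $L^2$ accuracy of (7), since $\|v\|^2=4\pi/\sigma$.

No time integrator can match this in the fixed basis. Partial fractions show that, for (7), $|\check v_n|=|\check v_{-n-1}|$ is a geometric sequence in $n\ge0$ with ratio $|\zeta_1|$. The distance from $v$ to $V_N$ is therefore $|\zeta_1|^{N/2}\|v\|$. Relative accuracy $\eta$ then requires $N\ge(\sigma(T)-1)\log(1/\eta)$, which is asymptotic to $4T\log(1/\eta)$.

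## 5. Instability of the constant background

The derivative of the nonlinear flow at $v=0$ is $\Phi_t'(0)w=w+2it(w+\bar w)$. Let $J_N=\Psi_N'(0)$. Since $A_N$ has an orthonormal basis of real eigenfunctions, $J_N$ is an orthogonal direct sum of real $2\times2$ matrices $M(\tau\lambda)$, one for each eigenvalue $\lambda$. Identifying $\mathbb R^2$ with $\mathbb C$,

$$
M(z)=\Phi'_{\alpha_{s+1}\tau}(0)\,e^{-i\vartheta_s(z)}\cdots e^{-i\vartheta_1(z)}\,\Phi'_{\alpha_1\tau}(0).
$$

For (1) itself, the unstable band is $0<\lambda<4$, with growth rate $\sqrt{\lambda(4-\lambda)}\le2$.

**Theorem 2.** *Let $\tau\le\tau_0$, where $\tau_0$ is small and independent of $N$.*

*(a) If (11) holds at $z$, then $\|M(z)^n\|\le\sqrt3\,e^{(2+C\tau)t_n}$. If also $z/\tau>4+C\tau$, the powers of $M(z)$ are bounded. This applies to all modes for rational substeps. For exponential substeps it applies to all modes when $4\tau N^2\le\pi-c$.*

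*(b) For exponential substeps and every $z\ge0$,*

$$
\|M(z)^n\|\le\sqrt3\,e^{(2\Gamma+C\tau)t_n}.
$$

*(c) These rates are sharp. Let $\ell=1$. As $N\to\infty$ and $\tau\to0$, some mode has growth rate tending to $2$. For exponential substeps and each $m\ge1$, there are steps $\tau_N$ with $\tau_NN^2\to m\pi/4$ at which the highest mode has growth rate $2|\mu_m|+O(\tau_N)$.*

*Proof.* Write $Mw=aw+b\bar w$. Each factor of $M$ has determinant one, so $|a|^2-|b|^2=1$ and

$$
\|M\|=|a|+|b|\le e^{|b|}. \tag{14}
$$

Let $\chi_j=\vartheta_1+\dots+\vartheta_{j-1}$. Moving all rotations to the left expresses $M$ as $e^{-i\Theta}$ times the product of the maps $w\mapsto w+2i\alpha_j\tau(w+e^{2i\chi_j}\bar w)$. Since $\sum\alpha_j=1$, uniformly in $z$,

$$
\operatorname{Im}a=-\sin(\Theta-2\tau)+O(\tau^2),\qquad |b|=2\tau\Big|\sum_j\alpha_je^{2i\chi_j}\Big|+O(\tau^2). \tag{15}
$$

Because $M$ preserves area, it preserves the quadratic form

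$$
\operatorname{Im}(\bar w\,Mw)=(\operatorname{Im}a)|w|^2+\operatorname{Im}(b\bar w^2).
$$

Its powers are therefore bounded if $|\operatorname{Im}a|>|b|$, and bounded by $\sqrt3$ if $|\operatorname{Im}a|>2|b|$. By (15), the latter holds when $\operatorname{dist}(\Theta,\pi\mathbb Z)\ge C_0\tau$, for a large constant $C_0$. So in (a) and (b) we may assume $\operatorname{dist}(\Theta,\pi\mathbb Z)<C_0\tau$.

Under (11), this forces $\lambda=z/\tau\le C$. Then $\operatorname{Im}a=-\tau(\lambda-2)+O(\tau^2)$ and $|b|=2\tau+O(\tau^2)$. Together with (14), these prove (a).

For exponential substeps, it forces $z=m\pi+O(\tau)$ for an integer $m\ge0$. Then $|b|=2\tau|\mu_m|+O(\tau^2)$, uniformly in $m$. This proves (b).

When $|b|\ge|\operatorname{Im}a|$, the spectral radius of $M$ is

$$
\exp\!\Big(\operatorname{arsinh}\sqrt{|b|^2-(\operatorname{Im}a)^2}\Big).
$$

By (5) and (8), $I_Nf\to f$ and $A_NI_Nf\to Af$ for every Schwartz function $f$. Taking $\hat f$ concentrated near $k=\sqrt2$ shows that $A_N$ has eigenvalues tending to $2$. This proves the first claim of (c).

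Let $\lambda_N$ be the largest eigenvalue of $A_N$. Give the top $\lfloor\sqrt N\rfloor$ modes coefficients of equal modulus, with phases that align the off-diagonal terms in (2). The Rayleigh quotient of $-i\partial$ is then $2N-O(\sqrt N)$. With (3), this gives $\lambda_N\sim4N^2$.

By (15), $\operatorname{Im}a$ has opposite signs for this mode at the two steps $\tau=(m\pi\pm1)/(\lambda_N-2)$. It therefore vanishes at some $\tau_N$ between them, where $\tau_N(\lambda_N-2)=m\pi+O(\tau_N^2)$. The spectral radius there is $\exp(2\tau_N|\mu_m|+O(\tau_N^2))$. ∎

For YSH, $\beta_1=(2-2^{1/3})^{-1}$ and $\mu_m=\beta_1+(1-\beta_1)\cos(2\pi m\beta_1)$. Since $\beta_1$ is irrational, $\Gamma=2\beta_1-1$. For PRK and RKN,

$$
\mu_m=2\alpha_1+2\alpha_2\cos(2\pi m\beta_1)+2\alpha_3\cos\big(2\pi m(\beta_1+\beta_2)\big)+(-1)^m\alpha_4 .
$$

Substituting the coefficients listed in [1] gives the values below. The upper bounds come from $\sum|\alpha_j|$.

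| Splitting | $\mu_1$ (rounded) | $\Gamma$ |
|---|---|---|
| YSH | 1.56 | $1.7024\ldots$ |
| PRK | 0.04 | between 1.14 (from $m=24$) and 1.17 |
| RKN | 0.02 | between 1.13 (from $m=4$) and 1.16 |

The threshold $\tau N^2=\pi/4$ is thus asymptotically sharp for all three integrators. Beyond it, each can amplify perturbations faster than (1) does. The smaller values for PRK and RKN are consistent with the delayed onset of instability reported in [1].

## 6. Error dynamics near a rogue wave

We now prove Theorem 1. Its hypothesis implies $T\le\frac p2\log(1/\tau)$, so every quantity that is $\lesssim\tau$ is at most $C/(1+T)$.

The constants $C,\kappa$ of the theorem are chosen last. We may therefore assume that $\tau$ is small. We may also assume that finitely many given quantities $\lesssim\varepsilon$ lie below prescribed thresholds of the form $c(1+T)^{-\kappa'}$. We call this *smallness*.

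### 6.1. Accumulation of errors

Group the time levels into blocks on which $\lfloor\log_2(1+t_n)\rfloor$ is constant.

**Lemma 3.** *Suppose $e^{n+1}=\Pi_nJe^n+g^n$ for $t_n<T$. Here $J$ is real-linear and fixed on each block, and $\|J^m\|\le Ce^{\gamma t_m}$ for $t_m\le T$, with $\gamma\ge0$. The map $\Pi_n$ is a linear contraction, equal to the identity except at the end of a block. If*

$$
\|g^n\|\le\frac{C\tau}{1+t_n}\|e^n\|+d_n,
$$

*then $e^{-\gamma t_n}\|e^n\|\lesssim\|e^0\|+\sum_{m<n}e^{-\gamma t_m}d_m$.*

*Proof.* Let $y_n=e^{-\gamma t_n}\|e^n\|$. On a block starting at $n_0$, variation of constants gives

$$
y_n\le Cy_{n_0}+C\sum_{m=n_0}^{n-1}\Big(\frac{\tau\,y_m}{1+t_m}+e^{-\gamma t_m}d_m\Big).
$$

The sum of $\tau/(1+t_m)$ over a block is at most $2$. By Gronwall's inequality, each block costs a fixed factor. There are at most $1+\log_2(1+T)$ blocks, so the total factor is polynomial in $1+T$. ∎

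### 6.2. The error in time

Let $\Psi$ be the map (9) on $\mathcal S$, with $I_N$ omitted and $A_N$ replaced by $A$. In this subsection the phases may be any smooth real functions on $[0,\infty)$ that vanish at $0$ and have bounded derivatives. Put $J=\Psi'(0)$. Taking Fourier transforms of real and imaginary parts gives $\|J^n\|\le\sup_{z\ge0}\|M(z)^n\|$ on $L^2$.

**Lemma 4.** *Let $r\ge1$. Suppose that $e^{\gamma T}\tau^m\le\varepsilon$ and that, up to time $T$, $\|J^n\|\le Ce^{\gamma t_n}$ and*

$$
\|W^n\|_{r+2}\lesssim1,\qquad\|W^n\|_\infty\le\frac C{1+t_n},\qquad\|\Psi(W^n)-W^{n+1}\|_r\lesssim\tau^{m+1}.
$$

*Then $\|\Psi^n(W^0)-W^n\|_r\lesssim e^{\gamma t_n}\tau^m$.*

*Proof.* For $0<h\le1$, let $Z$ range over the operators $h^{j+2l}\partial^jX^l$ with $j+l\le r$, and put $|w|_h=\sum_Z\|Zw\|$. We will take $h=c(1+T)^{-\kappa'}$, so that $|w|_h\le\|w\|_r\lesssim|w|_h$.

Let $f$ be any intermediate value in the computation of $\Psi(W^n)$. By Appendix A, $\|f\|_{r+1}\lesssim1$ and $\|f-W^n\|_\infty\lesssim\tau$. Hence $\|f\|_\infty\le C/(1+t_n)$. For a nonlinear substep, Lemma A(i) gives

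$$
\Phi_{\alpha\tau}(f+w)-\Phi_{\alpha\tau}(f)=\Phi_{\alpha\tau}'(0)w+\tau(g_1w+g_2\bar w)+\tau g_3 \qquad(\|w\|_r\le1).
$$

Here $g_1,g_2\in\mathcal S$ do not depend on $w$, and

$$
\|g_{1,2}\|_\infty\le C\|f\|_\infty,\qquad\|g_{1,2}\|_{r+1}\lesssim1,\qquad\|g_3\|_r\lesssim\|w\|_r^2 .
$$

Choose $h$ so that $h(1+\|g_{1,2}\|_{r+1})\le1/(1+T)$. Each $Z$ commutes with $\Phi_{\alpha\tau}'(0)$. By Lemma A(ii),

$$
|g_1w+g_2\bar w|_h\le C|w|_h/(1+t_n).
$$

The same bound holds for $g_3$ as long as $\|w\|_r$ is below a polynomially small threshold. By Lemma A(iii), commuting $Z$ with a linear substep costs at most $C\tau h|w|_h$. Composing the substeps yields

$$
\big\|Z\big(\Psi(W^n+w)-\Psi(W^n)\big)-JZw\big\|\le\frac{C\tau}{1+t_n}|w|_h .
$$

Apply Lemma 3 to the vector $(Zw^n)_Z$, where $w^n=\Psi^n(W^0)-W^n$. This gives the stated estimate up to and including the first level at which the threshold could fail. The estimate is $\lesssim\varepsilon$, so by smallness the threshold never fails. ∎

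A direct use of Lemma 4 would give the rate $2\Gamma$. An auxiliary scheme without resonances reduces it to $2$.

**Lemma 5.** *For every fixed $r\ge1$, the time-discrete solution $U^n=\Psi^n(v(0))$ satisfies*

$$
\|U^n-v(t_n)\|_r\lesssim e^{2t_n}\tau^p .
$$

*Proof.* Choose $z_0>0$ such that (11) holds on $[0,2z_0]$. Let $\eta$ be smooth and nondecreasing, with $\eta(z)=z$ for $z\le z_0$ and $\eta(z)=2z_0$ for large $z$. Let $\widetilde\Psi$ have the phases $\vartheta_j\circ\eta$. Its amplification matrix is $M(\eta(z))$, so Theorem 2(a) allows $\gamma=2$.

By (6), Lemma 1 and (A.2), Lemma 4 applies to $\widetilde\Psi$ with $W^n=v(t_n)$ and $m=p$. Thus $\widetilde U^n=\widetilde\Psi^n(v(0))$ satisfies

$$
\|\widetilde U^n-v(t_n)\|_{r'}\lesssim e^{2t_n}\tau^p
$$

for any fixed $r'$. In particular, $\|\widetilde U^n\|_{r'}\lesssim1$, and smallness gives $\|\widetilde U^n\|_\infty\le C/(1+t_n)$.

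Fix an integer $m\ge p(\Gamma+1)$. The maps $\Psi$ and $\widetilde\Psi$ have the same Taylor series in $\tau$. For $r'$ large enough, Appendix A therefore gives $\|\Psi(\widetilde U^n)-\widetilde U^{n+1}\|_r\lesssim\tau^{m+1}$.

Now apply Lemma 4 to $\Psi$, with $W^n=\widetilde U^n$ and $\gamma=2\Gamma$. Since $e^{2\Gamma T}\tau^m\le\tau^{m-p\Gamma}\le\tau^p$, it gives $\|U^n-\widetilde U^n\|_r\lesssim\tau^p$. ∎

### 6.3. The fully discrete error

*Consistency.* Fix an integer $K\ge1+4p(\Gamma+1)$, and take $r$ large enough for the uses of (5) and Lemma 2 below. Let $f$ be $U^n$ or any intermediate value in the computation of $\Psi(U^n)$. Lemma 5 and Appendix A give

$$
f=\sum_{l=0}^{p-1}\tau^lf_l(t_n)+w,\qquad f_0=v,\qquad\|w\|_r\lesssim e^{2t_n}\tau^p, \tag{16}
$$

where the $f_l$ belong to a fixed finite subset of $\mathcal R$. Hence $\|f\|_r\lesssim1$ and $\|f\|_\infty\le C/(1+t_n)$.

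We estimate $\mathcal Df$ in two ways. First, Lemma 2(a) applies to $f$ itself. Second, Lemma 1 and Lemma 2(b) with $m=p+1$ apply to the rational terms of (16), while Lemma 2(a) applies to $w$. Treating the interpolation error likewise with (5) and (8), we find, for a suitable $\nu$,

$$
\|\mathcal Df\|\lesssim\tau b_n,\qquad\|U^n-I_NU^n\|_{H^1}\lesssim b_n, \tag{17}
$$

where

$$
b_n=\min\big\{N^{-K},\ N^{\nu-1}\rho(t_n)^{N/2}+N^{-1}e^{2t_n}\tau^p+\tau^{p+1}\big\}.
$$

For the dilating basis, the interpolation bound also holds at scale $\ell_{n-1}$, because $\ell_{n-1}\ge(1+t_n)/4$.

*Propagation.* Put $e^n=v^n-I_NU^n$, and write a fully discrete intermediate value as $I_Nf+e$. A linear substep changes $e$ to $R_j(\tau A_N)e+\mathcal Df$.

By (4), $I_N\Phi_t(f)$ depends only on $I_Nf$. A nonlinear substep therefore changes $e$ to

$$
e_+=I_N\big(\Phi_{\alpha\tau}(f+e)-\Phi_{\alpha\tau}(f)\big).
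$$

Suppose that $\|e\|_\infty\le1/(1+T)$ at each substep. Then, pointwise,

$$
|\Phi_{\alpha\tau}(f+e)-\Phi_{\alpha\tau}(f)-\Phi'_{\alpha\tau}(0)e|\le C\tau(|f|+|e|)|e|\le\frac{C\tau}{1+t_n}|e| .
$$

Since $\Phi'_{\alpha\tau}(0)e\in V_N$, property (4) gives $\|e_+-\Phi'_{\alpha\tau}(0)e\|\le C\tau\|e\|/(1+t_n)$.

A change of scale projects the error and adds at most the interpolation errors of $U^{n+1}$ at the two scales. Thus Lemma 3 applies with $J=J_N$ and $d_n\lesssim\tau b_n+\|\xi^{n+1}\|$, with an extra term $b_{n+1}$ at each change of scale. For any rate $\gamma$ supplied by Theorem 2,

$$
\|e^n\|\lesssim e^{\gamma t_n}\delta+\max_{m\le n}e^{\gamma(t_n-t_m)}b_m . \tag{18}
$$

*Conclusion.* We distinguish two cases.

- If $N\le\tau^{-1/4}$, the spectrum of $\tau A_N$ lies in $[0,4\tau^{1/2}]$. Theorem 2(a) allows $\gamma=2$. The second entry of $b_m$ and the inequality $N\tau\le1$ give $N\|e^n\|\lesssim\varepsilon$.
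- If $N>\tau^{-1/4}$, take $\gamma=2\Gamma$ and the first entry of $b_m$. Since $e^{2\Gamma T}N^{1-K}\le\tau^{-p\Gamma+(K-1)/4}\le\tau^p$, again $N\|e^n\|\lesssim\varepsilon$.

In both cases $Nb_n\lesssim\varepsilon$, so the same bound holds successively at the substeps of the next step. By (3) and smallness, $\|e\|_\infty\le1/(1+T)$ there. This justifies the supposition by induction. Finally, (3), (17) and Lemma 5 give

$$
\|v^n-v(t_n)\|_{H^1}\le3N\|e^n\|+\|I_NU^n-U^n\|_{H^1}+\|U^n-v(t_n)\|_1\lesssim\varepsilon .
$$

This proves Theorem 1. ∎

## 7. Conclusion

Split-step Christov methods converge for rogue waves of every order without a restriction linking $\tau$ and $N$. With enough modes and in exact arithmetic, they remain accurate up to times $(\frac p2-o(1))\log(1/\tau)$. Their stability on the background is governed by the explicit constant $\Gamma$, which exceeds one for all three integrators of [1]. The rational substeps attain the optimal value $\Gamma=1$ at a cost of $O(N\log N)$ per step, and dilation makes the spatial rate uniform in time.

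Sharpness was proved for the linearized growth rates and the resonance threshold. We have not proved matching lower bounds for the truncation terms of Theorem 1. The rational substeps also change the error constants, and no simulations were performed, so the cost comparison is asymptotic in $N$.

## Appendix A. Weighted estimates and Taylor expansions

Use $Z$ and $|\cdot|_h$ as in the proof of Lemma 4.

**Lemma A.** *Let $r\ge1$ and $f,g\in\mathcal S$. Let $F$ be smooth on $[0,\infty)$ and bounded together with each of its derivatives. Then:*

*(i) $\|gf\|_r\le C\|g\|_r\|f\|_r$.*

*(ii) $\|Z(gf)-gZf\|\le Ch\|g\|_{r+1}|f|_h$.*

*(iii) $F(\tau A)f\in\mathcal S$ and $\|[Z,F(\tau A)]f\|\le C\tau h|f|_h$. In particular, $F(\tau A)$ is bounded in $\|\cdot\|_r$, uniformly in $\tau$.*

*Proof.* The Fourier transform of $xf=Xf+L(f)$ shows that $\widehat{Xf}=i\hat f'$ for $k\ne0$. It also shows that $\hat f$ has a jump of size $\sqrt{2\pi}|L(f)|$ at $0$. The trace inequality on each half-line gives

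$$
|L(f)|\le C\|f\|^{1/2}\|Xf\|^{1/2}.
$$

From $X(gf)=gXf+L(f)g$ we obtain by induction

$$
X^l(gf)=gX^lf+\sum_{m<l}L(X^mf)\,X^{l-1-m}g .
$$

Apply $\partial^j$. Leibniz's rule, the trace inequality and $\|\cdot\|_\infty\le\|\cdot\|_{H^1}$ give (i).

For (ii), every derivative falling on $g$ in the first term leaves a spare factor $h$. In the sum, $|L(X^mf)|\le Ch^{-2m-1}|f|_h$ and $2m+1\le2l-1$, which again leaves a factor $h$.

For (iii), we use the fact that $f\in\mathcal S$ exactly when $\hat f$ is a Schwartz function on each closed half-line (compare [26]). Necessity follows by iterating $\widehat{Xf}=i\hat f'$. For sufficiency, recall that for $n\ge0$ the transform $\hat\phi_n$ is supported on $k\ge0$, where it is a unimodular multiple of the Laguerre function $e^{-k/2}L_n(k)$ [6]. This is an eigenfunction of $-\partial_kk\partial_k+k/4$ with eigenvalue $n+\frac12$. Repeated integration by parts gives rapid decay of $\check f_n$, since the factor $k$ removes the boundary terms. Negative $n$ follow by conjugation.

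The symbol of $F(\tau A)$ satisfies $|\partial_k^mF(\tau k^2)|\le C\tau(1+|k|)^m$ for $m\ge1$, so it preserves $\mathcal S$. Leibniz's rule in $k$ gives

$$
\|[\partial^jX^l,F(\tau A)]f\|\le C\tau\sum_{m=1}^l\big(\|\partial^jX^{l-m}f\|+\|\partial^{j+m}X^{l-m}f\|\big).
$$

Each term on the right appears in $|f|_h$ with a power of $h$ at most $j+2l-1$. This proves (iii). ∎

Taylor's formula writes the remainder of $F$ after degree $m$ as $z^{m+1}F_m(z)$, where $F_m$ satisfies the same hypotheses as $F$. Hence

$$
\Big\|F(\tau A)f-\sum_{l\le m}\frac{F^{(l)}(0)}{l!}(\tau A)^lf\Big\|_r\le C\tau^{m+1}\|f\|_{r+2m+2}. \tag{A.1}
$$

In the setting of Section 6, $\|f\|_r\lesssim1$ implies $\tau\|f\|_r^2\le C$. The exponential series for $\Phi_{\alpha\tau}(f)$ and its derivatives can then be estimated term by term with (i). In particular, all substeps are Lipschitz in $\|\cdot\|_r$ on such functions.

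Composing these expansions gives the following. For all $m,r$ there is an $r'$ such that, if $\|f\|_{r'}\lesssim1$, then $\Psi(f)$ and its intermediate values have Taylor expansions of degree $m$ in $\tau$. The remainders are $\lesssim\tau^{m+1}$ in $\|\cdot\|_r$. The coefficients are polynomials without constant term in $f$, $\bar f$ and their $x$-derivatives. They depend on the phases only through their Taylor coefficients at $0$.

Up to degree $p$, the coefficients are those of the exponential splitting. By the order conditions [25, Section III.5], the expansion of $\Psi$ agrees to this degree with that of the exact flow. Since $\partial_t^{p+1}v\in\mathcal R$, Lemma 1 gives

$$
\|\Psi(v(t_n))-v(t_{n+1})\|_r\lesssim\tau^{p+1}. \tag{A.2}
$$

The same holds for $\widetilde\Psi$.

## Appendix B. Christov coefficients of rogue waves

*Proof of Lemma 1.* The coefficient of $x^{2d}$ in $H$ is a positive constant $h_0$. Thus $L(f)$ is a polynomial in $t$ for $f\in\mathcal R$. It follows that $\mathcal R$ is closed under sums, products, conjugation, $\partial_x$, $\partial_t$ and $X$. Every $f\in\mathcal R$ satisfies $|f|\lesssim(1+|x|)^{-1}$, so $\|f\|_r\lesssim1$.

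The polynomials $y\mapsto H((1+t)y,t)/(1+t)^{2d}$ have bounded coefficients and leading coefficient $h_0$. They are uniformly bounded below on $\mathbb R$ by a positive constant. Their roots are therefore bounded and stay away from $\mathbb R$. The roots $x_j$ of $H$ in the upper half-plane thus satisfy $|x_j|\le C(1+t)$ and $\operatorname{Im}x_j\ge c(1+t)$. Consequently,

$$
1-|\zeta_j|^2=\frac{8\ell\operatorname{Im}x_j}{|\ell-2ix_j|^2}\ge\frac{c\ell}{1+t}.
$$

For real $x$,

$$
H=h_1(\ell^2+4x^2)^d\prod_{j=1}^d|\zeta-\zeta_j|^2,\qquad h_1=h_0\prod_{j=1}^d\frac{|\ell-2ix_j|^2}{16\ell^2}\ge16^{-d}h_0 .
$$

If $f=G_1/H^m\in\mathcal R$, it follows that

$$
(\ell-2ix)f=P(\zeta)\prod_{j=1}^d\big[(\zeta-\zeta_j)(\zeta^{-1}-\bar\zeta_j)\big]^{-m},
$$

where $P$ is a Laurent polynomial of bounded degree with coefficients $\lesssim1$.

Write $\rho=\rho_\ell(t)$ and $\rho'=\rho+(1-\rho)/(1+|n|)$. Since $\rho\ge\frac12$, we have $(\rho')^{|n|}\le e^2\rho^{|n|}$. Cauchy's estimate on $|\zeta|=\rho'$ or $|\zeta|=1/\rho'$, together with $(1-\rho)^{-1}\lesssim1$, gives

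$$
|\check f_n|\lesssim(1+|n|)^{dm}\rho^{|n|}.
$$

Summing the tail proves the lemma. ∎

## Appendix C. Doubling the scale

Let $\zeta'$ and $\check f_n'$ refer to the scale $2\ell$. Then $\zeta=(3\zeta'-1)/(3-\zeta')$, and for $f\in V_N$,

$$
\sum_{m\ge0}i^m\check f_m'\,(\zeta')^m=\frac{2\sqrt2}{3-\zeta'}\sum_{n=0}^{N/2-1}i^n\check f_n\left(\frac{3\zeta'-1}{3-\zeta'}\right)^n .
$$

Evaluate the right side by Horner's rule on power series truncated to $N/2$ terms. Each multiplication or division by a linear factor costs $O(N)$. The negative modes follow by conjugation, so the projection costs $O(N^2)$ operations and $O(N)$ storage.
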